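# PSEUDO CLOSED FIELDS, BLOCK APPROXIMATION, AND RELATIVELY PROJECTIVE GROUPS WITH SMALL LOCAL SUBGROUPS

Claude

*Autonomous unpublished manuscript*

MR Classification: 12E30

## Table of Contents

Introduction
1. Block Approximation in Pseudo Closed Fields
2. The Core of a Profinite Group
3. The Splitting Property
4. Small Groups
5. Realization over Pseudo Closed Fields
6. Counterexamples

References

## Introduction

A. BACKGROUND AND MOTIVATION. By theorems of Ax and of Lubotzky and van den Dries, the absolute Galois groups of PAC fields are exactly the projective profinite groups. Haran, Jarden, and Pop [HJP1] seek a relative version of this correspondence.

An **embedding problem** for a profinite group $G$ is a pair

$$(1)\qquad (\varphi\colon G\to A,\ \alpha\colon B\to A)$$

of homomorphisms of profinite groups with $\alpha$ surjective. It is **finite** if $B$ is finite. A **solution on** a closed subgroup $D$ is a homomorphism $\gamma\colon D\to B$ with $\alpha\circ\gamma=\varphi|_D$. "Solvable" means solvable on $G$. Given a collection $\mathcal G$ of closed subgroups, $G$ is **$\mathcal G$-projective** if every finite embedding problem which is solvable on each $\Gamma\in\mathcal G$ is solvable.

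Let $\mathcal K$ be a collection of separable algebraic extensions of a field $K$. Then $K$ is **P$\mathcal K$C** if every smooth variety over $K$ with a point in each member of $\mathcal K$ has a point in $K$. Varieties are always geometrically integral. Call $(G,\mathcal G)$ **realizable** if $G$ can be identified with some $\mathrm{Gal}(K)$ in such a way that $K$ is P$\mathcal K$C, where $\mathcal K$ consists of the fixed fields of the members of $\mathcal G$.

If $(G,\mathcal G)$ is realizable and $\mathcal G$ is compact, then $G$ is $\mathcal G$-projective [Pop, Thm. 3.3]. The converse is Part (b) of the "Target" of [HJP1]:

TARGET: *If $G$ is $\mathcal G$-projective and each $\Gamma\in\mathcal G$ is an absolute Galois group, then $(G,\mathcal G)$ is realizable.*

The Main Theorem of [HJP1] strengthens the hypotheses on both sides. Its Part (a) says that the Galois structure of a proper Henselian field-valuation structure is projective, provided the *block approximation condition* holds. That condition adds to P$\mathcal K$C a simultaneous approximation at infinitely many valuations. Its Part (b) constructs such fields from proper *projective group structures*, for which the local behavior of solutions can be prescribed. It also requires a *Galois approximation*, which includes a homomorphism of $G$ onto an absolute Galois group that is injective on each local group.

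These extra hypotheses have been removed in special cases.

* On the field side, P$\mathcal K$C suffices for finitely many independent valuations [Koe1, HaJ3]. It implies block approximation for compact families of valuations with bounded residue fields [HJP3]. Ershov [Ers] has related results for Boolean families of valuations.
* On the group side, $\mathcal G$-projectivity suffices for closed collections of absolute Galois groups of finitely many real or $p$-adic local fields [HaJ1, HaJ2, HJP2]. These cases rest on special properties of the local groups, the "large quotients" of [Pop].
* No Galois approximation is needed for finitely many local groups under the strong form of projectivity [Koe1, HaJ3]. For free products of infinitely many groups see [Mel, Har2, Bar1, Bar2].

B. THE MAIN THEOREM. A profinite group is **small** if it has finitely many open subgroups of each index. Every finitely generated profinite group is small. The set $\mathrm{Subgr}(G)=\varprojlim\mathrm{Subgr}(G/N)$ of closed subgroups of $G$ is a profinite space, whose topology is called **strict**. Call $\mathcal G$ **uniform** if it is a finite union of strictly closed sets, each consisting of mutually isomorphic small groups. For example, every finite collection of finitely generated subgroups is uniform.

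MAIN THEOREM:

(a) *Let $\mathbf K=(K,X,K_x,v_x)_{x\in X}$ be a proper Henselian field-valuation structure in which no $v_x$ is trivial. Put $\mathcal K=\{K_x\mid x\in X\}$. Then $\mathbf K$ satisfies the block approximation condition if and only if $K$ is P$\mathcal K$C. In particular, P$\mathcal K$C implies that $\mathrm{Gal}(\mathbf K)$ is a projective group structure.*

(b) *Let $G$ be a $\mathcal G$-projective group such that each $\Gamma\in\mathcal G$ is an absolute Galois group. Suppose $\mathcal G$ is uniform or $G$ is small. Then $(G,\mathcal G)$ is realizable.*

(c) *The Target is false in general. There are a countably based absolute Galois group $G$ and an open subgroup $\Gamma$ of index $2$ such that $G$ is $\{\Gamma\}$-projective but $(G,\{\Gamma\})$ is not realizable.*

Part (a) imposes nothing on the residue fields or on the ranks of the valuations. Part (b) needs no group structure, no Galois approximation, and no large quotients. When $\mathcal G$ is uniform, $G$ may have any rank. When $G$ is small, $\mathcal G$ may be any collection. In these two cases the Galois approximation can also be deleted from Part (b) of the Main Theorem of [HJP1], keeping the valuations and block approximation in its conclusion (Corollary 5.6). It cannot be deleted in general (Example 6.3). In (c) the identity map of $G$ serves as a Galois approximation, so such an approximation does not save the Target.

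We describe the proofs. For (a) we use a polynomial with no root in any $K_x$ to express valuation inequalities, up to a bounded error, by the existence of points on varieties. For (b) we show that every profinite group has a smallest family of subgroups relative to which it is projective, its *core*. If $\mathcal G$ is uniform, then $G$ need not be strongly projective relative to $\mathcal G$, but it is so relative to the cores of the members of $\mathcal G$. This lets us solve the infinite embedding problems that arise in building $K$. An ultraproduct argument supplies the Galois approximation. For (c) we construct a group $\Gamma$ whose quadratic characters are ramified in every realization, whereas P$\mathcal K$C produces an unramified one.

Throughout, subgroups are closed, and homomorphisms and actions are continuous. A *section* of an epimorphism is a homomorphism. We quote [HJP1] and [Koe1] by the numbering of their arXiv versions.

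## 1. Block Approximation in Pseudo Closed Fields

We first recall the objects of Part (a). Let $K$ be a field with separable closure $K_s$ and put $G=\mathrm{Gal}(K)$. A **proper Henselian field-valuation structure** $\mathbf K=(K,X,K_x,v_x)_{x\in X}$ consists of a profinite $G$-space $X$ and Henselian fields $(K_x,v_x)$ with $K\subseteq K_x\subseteq K_s$. Extend $v_x$ to $K_s$ and put $G_x=\mathrm{Gal}(K_x)$. By [HJP1, Lemma 11.2], the requirements are these:

(1a) $K_{x^\sigma}=K_x^\sigma$ and $v_{x^\sigma}=v_x^\sigma$ for $\sigma\in G$, and the stabilizer of $x$ lies in $G_x$.

(1b) For $a\in K_s$, the set $\{x\mid a\in K_x\}$ is open and the set $\{x\mid v_x(a)>0\}$ is open-closed.

(1c) The map $x\mapsto G_x$ is a homeomorphism onto its image in the topology with basis $\{\mathrm{Subgr}(U)\mid U\text{ open in }G\}$.

As $X$ is Hausdorff, $G_x\le G_y$ implies $x=y$. If $X=\{x\}$, then $K_x=K$. If $|X|\ge2$, then some finite Galois extension of $K$ lies in no $K_x$ [HJP1, Remark 2.1].

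A **block approximation problem** consists of a smooth affine variety $V\subseteq\mathbb A^n_K$ and finitely many quadruples $(X_i,L_i,\mathbf a_i,c_i)$. Here $L_i$ is a finite separable extension of $K$, $\mathbf a_i\in V(L_i)$, and $c_i\in K^\times$. The set $X_i\subseteq X$ is open-closed with stabilizer $\mathrm{Gal}(L_i)$, and $L_i\subseteq K_x$ for $x\in X_i$. The sets $X_i^\rho$, with $\rho\in\mathrm{Gal}(L_i)\backslash G$, partition $X$. A **solution** is a point $\mathbf a\in V(K)$ with $v_x(\mathbf a-\mathbf a_i)>v_x(c_i)$ for all $i$ and all $x\in X_i$. The value of a tuple is the least value of its entries. The **block approximation condition** says that every such problem has a solution.

LEMMA 1.1: *Let $f=\prod_{i=1}^d(T-\alpha_i)$ have distinct nonzero roots, and put $F(S,T)=\prod_{i=1}^d(S-\alpha_iT)$. There is a finite set $\Delta\ni1$ of nonzero elements of the field generated by the roots with the following property. If a Henselian field $(E,v)$ contains the coefficients of $f$ but no root, then for all $s,t\in E$, not both zero,*

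$$\big|v(F(s,t))-d\min(v(s),v(t))\big|\le\max_{\delta\in\Delta}v(\delta).$$

*Proof:* Put $\mu=\min(v(s),v(t))$. Each $\alpha_i$ has a conjugate $\alpha_j\ne\alpha_i$ over $E$, and $v(s-\alpha_it)=v(s-\alpha_jt)$. Expressing $s$ and $t$ in terms of these two elements gives the right inequality in

$$\min(0,v(\alpha_i))\le v(s-\alpha_it)-\mu\le v(\alpha_i-\alpha_j)-\min(0,v(\alpha_i),v(\alpha_j)).$$

The left one is clear. Let $\Delta$ consist of the $d$th powers of $1$, $\alpha_i^{-1}$, $\alpha_i-\alpha_j$, and $(\alpha_i-\alpha_j)/\alpha_i$, for all $i\ne j$. ∎

We also use the following form of Eisenstein's criterion.

(2) If $f$ is a nonconstant polynomial and a rational function $r$ has a simple pole, then the curve $f(T_2)=r(T_1)$ is geometrically integral.

Indeed, that pole is totally ramified.

In the next three lemmas $\mathbf K$ satisfies the hypotheses of Part (a), $K$ is P$\mathcal K$C, and $|X|\ge2$. The first lemma is close to the density results of [Pop].

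LEMMA 1.2: (a) *If $x$ and $y$ lie in distinct $G$-orbits, then $v_x|_K$ and $v_y|_K$ are independent.*

(b) *$K$ is $v_x$-dense in $K_x$ for each $x\in X$.*

*Proof:* We start with a claim.

CLAIM: *The decomposition field $K'$ of a nontrivial valuation $w$ of $K_s$ contains some $K_y$.*

Otherwise, by compactness, there are $\beta_1,\dots,\beta_r\in K_s\smallsetminus K'$ such that each $K_y$ contains one of them. Let $g$ be the product of their distinct minimal polynomials over $K'$. By Lemma 1.1, $w(g(t))$ is bounded above on $K'$. Choose $c\in K^\times$ with $w(c)$ so large that $g(T_1)g(T_2)=c$ has no solution in $K'$, while, by Hensel's lemma, $g(T)g(0)-c$ has a simple root in each $K'(\beta_i)$.

By (2), the smooth locus $C$ of this curve is a variety. Choose a finite extension $L$ of $K$ in $K'$ such that $C$ is defined over $L$ and has a point in each $L(\beta_i)$. Every factor of $L\otimes_KK_y$ is $L$-isomorphic to some $LK_{y^\sigma}$, which contains some $L(\beta_i)$. So the Weil restriction $\mathrm{Res}_{L/K}C$ has a point in each $K_y$, hence in $K$. Thus $C(L)\ne\emptyset$, a contradiction. This proves the claim.

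Now let $w$ be a nontrivial coarsening of $v_x$. It is Henselian on $K_x$, so $K_y\subseteq K'\subseteq K_x$. Hence $y=x$. Therefore:

(3) $K_x$ is the decomposition field of every nontrivial coarsening of $v_x$.

A nontrivial common coarsening of $v_x|_K$ and $v_y|_K$ extends to coarsenings of $v_x$ and of $v_y$. These are conjugate under $G$. By (3), so are $K_x$ and $K_y$, hence so are $x$ and $y$. This proves (a).

If $v_x$ has a coarsening of rank one, then (b) follows from (3), since a field is dense in a Henselization of rank one. Otherwise the value group is the union of its proper convex subgroups. Given $a\in K_x$ and $c\in K^\times$, choose a nontrivial coarsening $w$ with $w(a)\ge0=w(c)$. Henselizations are immediate, so (3) gives $b\in K$ with $w(a-b)>0$. Then $v_x(a-b)>v_x(c)$. ∎

Fix a monic separable $f\in K[T]$ of degree $d\ge2$ with no root in any $K_x$. Take $F$ and $\Delta$ from Lemma 1.1 and put $\varepsilon_x=\max_{\delta\in\Delta}v_x(\delta)\ge0$.

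LEMMA 1.3: (a) *For each finite $\Sigma\subseteq K_s^\times$ there is $c\in K^\times$ with $v_x(c)>v_x(e)$ for all $x\in X$ and $e\in\Sigma$.*

(b) *There is $u\in K^\times$, with $v_x(u)>0$ for all $x$, having the following property. Let $g_1,\dots,g_r$ be regular functions on a smooth variety $V$ over $K$. Suppose that for each $x$ some $\mathbf a_x\in V(K_x)$ satisfies $v_x(g_j(\mathbf a_x))>v_x(u)$ for all $j$. Then some $\mathbf a\in V(K)$ satisfies $v_x(g_j(\mathbf a))>-v_x(u)$ for all $x$ and $j$.*

*Proof:* Put

$$h(T_1,T_2)=\frac{T_1}{f(T_1)f(T_2)}.$$

Let $W\subseteq\mathbb A^2_K$ be the open set where $h$ is defined and $\partial h/\partial T_1\ne0$. Then $h\colon W\to\mathbb A^1$ is smooth. The condition on the derivative excludes only the roots of the nonzero polynomial $f(T_1)-T_1f'(T_1)$. So, by (2), the fibers of $h$ over $\mathbb A^1\smallsetminus\{0\}$ are geometrically integral.

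By Lemma 1.1, both $t/f(t)$ and $1/f(t)$ have value at least $-\varepsilon_x$ for $t\in K_x$. Hence

(4) $v_x(z)\ge-2\varepsilon_x$ for all $z\in h(W(K_x))$.

In the other direction:

(5) If $z\in K_x$ and all coefficients of $zf(0)f(T)$ have positive value, then $z\in h(W(K_x))$.

Indeed, Hensel's lemma gives $t\in K_x$ with $v_x(t)>0$ and $t=zf(0)f(t)$. Then $h(t,0)=z$ and $f(t)-tf'(t)=f(t)\big(1-zf(0)f'(t)\big)\ne0$.

Next we prove the following statement for $V$ and $g_1,\dots,g_r$ as in (b).

(6) If for each $x$ there is a point of $V(K_x)$ at which all $g_j$ take values in $h(W(K_x))$, then some $\mathbf a\in V(K)$ satisfies $v_x(g_j(\mathbf a))\ge-2\varepsilon_x$ for all $x$ and $j$.

Discard those $g_j$ which are zero. The equations $g_j(\mathbf a)=h(\mathbf w_j)$ define a subscheme $Z$ of $V\times W^r$. It is smooth over $V$ with geometrically integral generic fiber, so it is a smooth variety. It has a point in each $K_x$, hence in $K$. Now (6) follows from (4).

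*Proof of (a):* The valuations are nontrivial and $v_x(K^\times)$ is cofinal in $v_x(K_s^\times)$. So (1b) and compactness give $c_1,\dots,c_r\in K^\times$ such that for each $x$ some $j$ satisfies $v_x(c_j)-2\varepsilon_x>v_x(e)$ for all $e\in\Sigma$. Apply (6) to $V=\mathbb A^1\smallsetminus\{0\}$ and $g_j(T)=T/c_j$. Its hypothesis holds by (5). The resulting point is the desired $c$.

*Proof of (b):* By (a), choose $u$ such that for all $x$ we have $v_x(u)>2\varepsilon_x$ and the coefficients of $uf(0)f(T)$ have positive value. Then apply (5) and (6). ∎

The next argument, in which a form plays the role of a minimum, is modeled on the approximation theorems of [Ers] and [ADF].

LEMMA 1.4: *Let $Y\subseteq X$ be open-closed and $G$-invariant, and let $c\in K^\times$. There is $e\in K$ with $v_x(e-1)>v_x(c)$ on $Y$ and $v_x(e)>v_x(c)$ on $Y'=X\smallsetminus Y$.*

*Proof:* We may assume $Y$ and $Y'$ are nonempty and, by Lemma 1.3(a), that $v_x(c)>\varepsilon_x$ for all $x$. Call $t\in K^\times$ *low* at $x$ if $v_x(t)<-v_x(c)$, and *high* at $x$ if $v_x(t)>v_x(c)$. Both conditions are open in $x$. By Lemma 1.1, $F(s,t)$ is high wherever both $s$ and $t$ are high, and low wherever one of them is low.

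Fix $y\in Y$. For each $y'\in Y'$, Lemma 1.2(a) and weak approximation give an element which is high at $y$ and low at $y'$. Combining finitely many of these by means of $F$, we get $t_y$ which is high at $y$ and low on all of $Y'$. Combining finitely many of the $t_y^{-1}$, we get $t$ which is low on $Y$ and high on $Y'$. Take $e=t/(1+t)$. ∎

THEOREM 1.5: *Part (a) of the Main Theorem holds.*

*Proof:* Block approximation implies P$\mathcal K$C and projectivity of $\mathrm{Gal}(\mathbf K)$ [HJP1, Prop. 12.3(a) and Thm. 12.5]. Conversely, suppose $K$ is P$\mathcal K$C and consider a block approximation problem. If $X=\emptyset$, then $K$ is PAC. If $|X|=1$, the point to be approximated is $K$-rational. So assume $|X|\ge2$.

Define $\mathbf a(x^\sigma)=\mathbf a_i^\sigma$ for $x\in X_i$ and $\sigma\in G$. This is a well defined, locally constant, equivariant function on $X$, and $\mathbf a(x)\in V(K_x)$. By Lemma 1.3(a), choose $c\in K^\times$ with $v_x(c)>v_x(c_i)$ for all $x$ and $i$. Let $u$ be as in Lemma 1.3(b).

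For $\mathbf b\in K^n$ consider the condition

$$(7)\qquad v_x(\mathbf a(x)-\mathbf b)>v_x(cu^2).$$

It defines an open-closed $G$-invariant subset of $X$. By Lemma 1.2(b), these subsets cover $X$. So $X$ has a finite partition into open-closed $G$-invariant sets $Y_k$ such that some $\mathbf b_k\in K^n$ satisfies (7) on $Y_k$.

Choose $c'\in K^\times$ with $v_x(c'\beta)>v_x(cu^2)$ for all $x$ and all nonzero entries $\beta$ of the $\mathbf b_k$. Let $e_k$ be given by Lemma 1.4 for $Y_k$ and $c'$. Then $\mathbf b=\sum_ke_k\mathbf b_k$ satisfies (7) on all of $X$.

Apply Lemma 1.3(b) to the functions $(T_j-b_j)/(cu)$ on $V$, $j=1,\dots,n$. It gives $\mathbf a\in V(K)$ with $v_x(\mathbf a-\mathbf b)>v_x(c)$ for all $x$. By (7), $\mathbf a$ solves the problem. ∎

*Remark 1.6: Trivial valuations.* Under block approximation, $K$ is $v_x$-dense in $K_x$ [HJP1, Prop. 12.3(e)]. If $v_x$ is trivial, this forces $K_x=K$, hence $X=\{x\}$. So, for $|X|\ge2$, block approximation is equivalent to P$\mathcal K$C together with the nontriviality of all $v_x$. ∎

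## 2. The Core of a Profinite Group

Sections 2–5 prove Part (b). A **family** in a profinite group $G$ is a nonempty strictly closed subset of $\mathrm{Subgr}(G)$ which is closed under conjugation and under taking subgroups. We will use this observation several times:

(1) A solution $\gamma$ on $D$ of a finite embedding problem extends to a solution on $DN$ which is trivial on $N$, for every sufficiently small open normal subgroup $N$ of $G$.

It suffices that $N\le\mathrm{Ker}(\varphi)$ and $N\cap D\le\mathrm{Ker}(\gamma)$. In particular, the subgroups on which a finite embedding problem is solvable form a strictly open set.

The following lemma is the analog of Haran's subgroup theorem [Har1, Thm. 5.1].

LEMMA 2.1: *Let $\mathcal F$ be a family in $G$ and $S\le G$. If $G$ is $\mathcal F$-projective, then $S$ is $(\mathcal F\cap\mathrm{Subgr}(S))$-projective.*

*Proof:* Let $(\varphi\colon S\to A,\ \alpha\colon B\to A)$ be finite and solvable on each member of $\mathcal F\cap\mathrm{Subgr}(S)$. Extend $\varphi$ to an open subgroup $U$ of $G$. The members of $\mathcal F\cap\mathrm{Subgr}(U)$ on which the problem is unsolvable form a compact set disjoint from $\mathrm{Subgr}(S)$. Shrinking $U$ around $S$, we may assume this set is empty.

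Put $\Lambda=U\backslash G$. A homomorphism of $D\le G$ into $A\wr\mathrm{Sym}(\Lambda)$ which induces the natural action on $\Lambda$ is the same as a *cocycle*. By this we mean a continuous map $f\colon\Lambda\times D\to A$ with $f(\lambda,gh)=f(\lambda,g)f(\lambda g,h)$. Choose $r_\lambda\in\lambda$ with $r_U=1$. Then $f(\lambda,g)=\varphi(r_\lambda gr_{\lambda g}^{-1})$ is a cocycle on $G$.

Let $D\in\mathcal F$. In each $D$-orbit of $\Lambda$ choose a point $\lambda$ and elements $d_\mu\in D$ with $\lambda d_\mu=\mu$. The stabilizer $D_\lambda$ satisfies $r_\lambda D_\lambda r_\lambda^{-1}\in\mathcal F\cap\mathrm{Subgr}(U)$. So $f(\lambda,\cdot)|_{D_\lambda}$ lifts to a homomorphism $\psi\colon D_\lambda\to B$. Choose $b_\mu\in B$ above $f(\lambda,d_\mu)$. Then

$$(\mu,g)\mapsto b_\mu^{-1}\,\psi(d_\mu gd_{\mu g}^{-1})\,b_{\mu g}$$

is a $B$-valued cocycle on $D$ which lifts $f$.

By $\mathcal F$-projectivity, applied to $B\wr\mathrm{Sym}(\Lambda)\to A\wr\mathrm{Sym}(\Lambda)$, the cocycle $f$ lifts to a cocycle $\tilde f$ on $G$. The map $g\mapsto\tilde f(U,g)$ is a solution on $U$, hence on $S$. ∎

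LEMMA 2.2: *There is a smallest family $\mathcal F$ such that $G$ is $\mathcal F$-projective. We denote it by $\mathrm{Core}(G)$.*

*Proof:* The family $\mathrm{Subgr}(G)$ has the stated property. Suppose $\mathcal F_1$ and $\mathcal F_2$ have it. By Lemma 2.1, a finite embedding problem solvable on each member of $\mathcal F_1\cap\mathcal F_2$ is solvable on each member of $\mathcal F_1$, hence on $G$. So $\mathcal F_1\cap\mathcal F_2$ has the property.

Now suppose a finite embedding problem is solvable on each member of the intersection of all such families. By (1) and compactness, it is solvable on each member of one of them. Hence it is solvable. ∎

*Definition 2.3: Strong projectivity* (cf. [Har1, Pop]). Let $\mathcal H$ be a family in $G$. We say $G$ is **strongly $\mathcal H$-projective** if the following holds for every finite embedding problem $(\varphi,\ \alpha\colon B\to A)$ and every family $\mathcal B$ in $B$. If on each $D\in\mathcal H$ there is a solution whose image belongs to $\mathcal B$, then there is a solution $\gamma$ on $G$ with $\gamma(\mathcal H)\subseteq\mathcal B$. ∎

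*Construction 2.4: The groups $P_N$.* Let $\mathcal H$ be a family in $G$ and $N$ an open normal subgroup. List the groups $DN/N$, $D\in\mathcal H$, as $C_1,\dots,C_r$. Let $P_N$ be the free profinite product of $C_1,\dots,C_r$ and a free profinite group of finite rank which maps onto $G/N$. Let $\rho_N\colon P_N\to G/N$ be the resulting epimorphism.

The conjugates of the subgroups of the factors $C_j$ form a family $\mathcal P_N$ in $P_N$. By the universal property, $P_N$ is $\mathcal P_N$-projective. Moreover, $\rho_N$ maps each member of $\mathcal P_N$ isomorphically onto some $C_j$. ∎

## 3. The Splitting Property

Say that $(G,\mathcal G)$ has the **splitting property** if an epimorphism $\pi\colon H\to G$ has a section whenever each $\Gamma\in\mathcal G$ lies in an open subgroup over which $\pi$ has a section. Equivalently, by forming fiber products, an arbitrary embedding problem is solvable whenever each $\Gamma\in\mathcal G$ lies in an open subgroup on which it is solvable. By (1) of Section 2, this implies $\mathcal G$-projectivity.

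*Remark 3.1: Projective group structures.* If $(G,X,G_x)_{x\in X}$ is a projective group structure in the sense of [HJP1, Section 4], then $(G,\{G_x\mid x\in X\})$ has the splitting property. Indeed, [HJP1, Lemmas 3.6 and 5.1] extend $\pi$ to a cover of group structures, and [HJP1, Prop. 4.2] splits that cover. ∎

We need the same conclusion for families whose maximal members may accumulate at the trivial group. Throughout this section we assume:

(1a) $G$ is strongly $\mathcal H$-projective.

(1b) $N_1\ge N_2\ge\cdots$ are open normal subgroups of $G$, and no nontrivial member of $\mathcal H$ lies in all of them.

The sets $\mathcal H_m=\{D\in\mathcal H\mid D\not\le N_m\}$ are open-closed in $\mathcal H$ and cover $\mathcal H\smallsetminus\{1\}$. Let $X$ be the set of nontrivial maximal members of $\mathcal H$, and put $X_m=X\cap\mathcal H_m$. The group $G$ acts on $X$ by conjugation. We write $G_x$ for $x\in X$ viewed as a subgroup.

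LEMMA 3.2: *Each nontrivial $D\in\mathcal H$ lies in a unique $D^+\in X$. The stabilizer of $x\in X$ is $G_x$. In the quotient topology given by the map $\mathcal H_m\to X_m$, $D\mapsto D^+$, the set $X_m$ is a profinite $G$-space.*

*Proof:* Let $N\le N_m$ be open and normal in $G$. Write $P_N$ as the inverse limit of a sequence of finite quotients starting with $G/N$. Each member of $\mathcal P_N$ injects into each of these quotients. So repeated use of (1a) gives a homomorphism $s_N\colon G\to P_N$ above $G\to G/N$ with $s_N(\mathcal H)\subseteq\mathcal P_N$.

Let $G$ act through $s_N$ on the disjoint union $V_N$ of the spaces $C_j\backslash P_N$. By Herfort and Ribes ([HeR]; see [HJP1, Prop. 4.4]), $C_i^g\cap C_j\ne1$ implies $i=j$ and $g\in C_i$. Hence each $D\in\mathcal H_m$ fixes exactly one point $\nu_N(D)$ of $V_N$. The map $\nu_N$ is equivariant. It is continuous because its graph is closed.

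Put $\nu=(\nu_N)_N\colon\mathcal H_m\to\prod_NV_N$, and let $S$ be the stabilizer of $\nu(D)$ in $G$. For each $N$, the group $SN/N$ is the image of a member of $\mathcal H$. So $S\in\mathcal H$. If $D\le E\in\mathcal H$, then $\nu(E)=\nu(D)$, so $E\le S$. Thus $S=D^+$ is the largest member of $\mathcal H$ containing $D$, and $\nu(D^+)=\nu(D)$. It follows that $\nu$ identifies $X_m$ with the profinite $G$-space $\nu(\mathcal H_m)$. ∎

In particular, $X_m$ is a closed subspace of $X_{m+1}$. A **marking** of a profinite $G$-space $Y$ is an equivariant map $X\to Y$ which is continuous on each $X_m$.

LEMMA 3.3: *Let $q\colon\Lambda'\to\Lambda$ be a map of finite $G$-sets and $c$ a marking of $\Lambda$. Suppose each $G_x$ fixes a point of $q^{-1}(c(x))$. Then $c$ lifts to a marking $c'$ of $\Lambda'$.*

*Proof:* Put $X_0=\emptyset$ and suppose $c'$ is defined on $X_{m-1}$. Choose a finite $G$-invariant partition of $X_m$ into open-closed blocks such that, for each block $Z$:

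* $c$ is constant on $Z$;
* $c'$ is constant on $Z\cap X_{m-1}$;
* the stabilizer of $Z$ fixes a point of $q^{-1}(c(Z))$.

To see that the last condition can be met, let $N$ be the kernel of the action on $\Lambda'$. As the partition is refined, the stabilizers of the blocks containing $x$ decrease to $G_x$, so they eventually lie in $G_xN$. The condition passes to refinements, and $X_m$ is compact.

On a block which meets $X_{m-1}$, keep the given value of $c'$. In each remaining orbit of blocks choose one block, assign to it a point as in the last condition, and translate. This extends $c'$ to $X_m$. ∎

The next proof adapts Gruenberg's use of Zorn's lemma, as in [HJP1, Prop. 4.2].

PROPOSITION 3.4: *Under the assumptions (1), $(G,\mathcal H)$ has the splitting property.*

*Proof:* Let $\pi\colon H\to G$ be as in the definition and put $R=\mathrm{Ker}(\pi)$. The proof has three parts.

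PART A: *A minimal pair.* By compactness, there are subgroups $H_1,\dots,H_n$ of $H$ on which $\pi$ is injective, such that each $\pi(H_j)$ is open and each member of $\mathcal H$ lies in some $\pi(H_j)$. Then $R$ acts freely on the disjoint union $V$ of the spaces $H_j\backslash H$.

Consider pairs $(H',c)$ where $H'\le H$, $\pi(H')=G$, and $c$ is a marking of $V/R'$. Here $R'=R\cap H'$, and $G=H'/R'$ acts on $V/R'$. Put $(H'',c')\le(H',c)$ if $H''\le H'$ and $c'$ lifts $c$.

The set $V/R$ is finite and each $G_x$ has a fixed point in it. So Lemma 3.3, with $\Lambda$ a point, gives a pair with $H'=H$. A chain of pairs has a lower bound: intersect the groups and take the inverse limit of the markings. Hence there is a minimal pair $(H',c)$. It suffices to prove $R'=1$.

PART B: *Reduction to a finite problem.* Assume $R'\ne1$. Choose a proper open subgroup $R''$ of $R'$ which is normal in $H'$. The finite group $M=R'/R''$ acts freely on $V/R''$. So $V/R''$ has a finite quotient $H'/R''$-set $\Lambda'$ on which $M$ acts freely. Put $\Lambda=\Lambda'/M$. Let $B$ be the image of $H'/R''$ in $\mathrm{Sym}(\Lambda')$, let $\alpha\colon B\to A=B/M$ be the quotient map, and let $\varphi\colon G\to A$ be the induced map. Then

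$$(2)\qquad H'/R''=G\times_AB,\qquad V/R''=(V/R')\times_\Lambda\Lambda'.$$

Let $\bar c$ be the marking of $\Lambda$ induced by $c$. In Part C we find a solution $\gamma$ of $(\varphi,\alpha)$ such that each $\gamma(G_x)$ fixes a point of $\Lambda'$ above $\bar c(x)$.

Granting this, let $G$ act on $\Lambda'$ through $\gamma$. Lemma 3.3 lifts $\bar c$ to a marking $\bar c'$ of $\Lambda'$. Let $H''$ be the preimage in $H'$ of the graph of $\gamma$. Then $H''\cap R=R''$, and by (2) the pair $(H'',(c,\bar c'))$ is smaller than $(H',c)$. This is a contradiction.

PART C: *The solution $\gamma$.* The function $D\mapsto\bar c(D^+)$ is locally constant on the compact set $\{D\in\mathcal H\mid\varphi(D)\ne1\}$. So there is an open normal subgroup $N\le\mathrm{Ker}(\varphi)$ of $G$ such that, on this set, $\bar c(D^+)$ depends only on $DN$.

Put $\hat B=(G/N)\times_AB$. Let $D\in\mathcal H$ be nontrivial and let $\lambda\in\Lambda'$ lie above $\bar c(D^+)$. The map $\alpha$ takes the stabilizer $B_\lambda$ isomorphically onto the stabilizer of $\bar c(D^+)$ in $A$, which contains $\varphi(D)$. Hence the problem $(G\to G/N,\ \hat B\to G/N)$ has a unique solution on $D$ whose second coordinate takes values in $B_\lambda$. Denote its image by $[D,\lambda]$.

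These images and the trivial group form a family $\mathcal B$ in $\hat B$. By (1a), there is a solution $\hat\gamma\colon G\to\hat B$ with $\hat\gamma(\mathcal H)\subseteq\mathcal B$. Let $\gamma$ be its second coordinate.

If $\gamma(G_x)=1$, there is nothing to prove. Otherwise $\hat\gamma(G_x)=[D,\lambda]$ with $\varphi(D)\ne1$ and $DN=G_xN$. Then $\bar c(D^+)=\bar c(x)$ and $\gamma(G_x)$ fixes $\lambda$, as required. ∎

## 4. Small Groups

We now derive the splitting property from $\mathcal G$-projectivity. A small group $\Gamma$ has finitely many homomorphisms into each finite group. Denote the intersection of its open subgroups of index at most $m$ by $\Gamma(m)$. These are open characteristic subgroups which form a basis of neighborhoods of $1$.

LEMMA 4.1: *Let $G$ be $\mathcal G$-projective. Let $(\varphi\colon G\to A,\ \alpha\colon B\to A)$ be solvable on each $\Gamma\in\mathcal G$. Then it is solvable in each of the following cases:*

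(a) *$G$ is small.*

(b) *$\mathcal G$ is uniform, $A$ is finite, and $B$ is countably based.*

*Proof of (a):* For each open normal subgroup $M$ of $B$, the problem $(G\to A/\alpha(M),\ B/M\to A/\alpha(M))$ has a finite nonempty set of solutions. An element of the inverse limit of these sets is a solution.

*Proof of (b):* Write $B=\varprojlim B_k$ with finite quotients $B_0=A,B_1,B_2,\dots$. For small $\Gamma$, the images of the sets $\mathrm{Hom}(\Gamma,B_l)$ in the finite set $\mathrm{Hom}(\Gamma,B_k)$ stabilize. Only finitely many isomorphism types occur in $\mathcal G$. So for each $k$ there is $l(k)\ge k$ such that, for all $\Gamma\in\mathcal G$, a homomorphism $\Gamma\to B_k$ which lifts to $B_{l(k)}$ lifts to $B$.

Suppose the restriction of $\gamma_k\colon G\to B_k$ to each $\Gamma\in\mathcal G$ lifts to $B$. This holds for $\gamma_0=\varphi$. By $\mathcal G$-projectivity, $\gamma_k$ lifts to $B_{l(k+1)}$. The induced map $\gamma_{k+1}\colon G\to B_{k+1}$ has the same property as $\gamma_k$. The limit of the $\gamma_k$ is a solution. ∎

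LEMMA 4.2: *If $\mathcal G$ is uniform, then $G$ has open normal subgroups $N_1\ge N_2\ge\cdots$ with $N_m\cap\Gamma\le\Gamma(m)$ for all $\Gamma\in\mathcal G$.*

*Proof:* We may assume $\mathcal G$ is strictly closed and its members are isomorphic. The inclusion $N\cap\Gamma\le\Gamma(m)$ holds if and only if $\Gamma N/N$ has as many subgroups of index at most $m$ as $\Gamma$ has. So if it holds for $\Gamma$, it holds for every $\Gamma'\in\mathcal G$ with $\Gamma'N=\Gamma N$. Now use the compactness of $\mathcal G$. ∎

PROPOSITION 4.3: *Let $\mathcal G$ be nonempty and uniform, and let $G$ be $\mathcal G$-projective. Let $\mathcal H$ be the smallest family in $G$ containing $\mathrm{Core}(\Gamma)$ for all $\Gamma\in\mathcal G$. Then $G$ is strongly $\mathcal H$-projective, and $(G,\mathcal G)$ has the splitting property.*

*Proof:* Let $(\varphi\colon G\to A,\ \alpha\colon B\to A)$ and $\mathcal B$ satisfy the hypothesis of Definition 2.3.

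PART A: *Test problems.* Let $\Gamma\in\mathcal G$. Call a homomorphism $\psi\colon\Gamma\to B$ *bad* if $\psi(\mathrm{Core}(\Gamma))\not\subseteq\mathcal B$. In this case the family $\{D\le\Gamma\mid\psi(D)\in\mathcal B\}$ does not contain $\mathrm{Core}(\Gamma)$. So there is an unsolvable finite embedding problem $\mathcal E_\psi=(\varphi_\psi,\alpha_\psi)$ for $\Gamma$ which has a solution $\gamma_{\psi,C}$ on the open subgroup $\psi^{-1}(C)$ for each $C\in\mathcal B$.

Up to isomorphism there are finitely many pairs $(\Gamma,\psi)$. So we may make these choices, and choose $m$, such that

(1) $\Gamma(m)$ lies in the kernels of $\varphi_\psi$ and of all $\gamma_{\psi,C}$, for all $\Gamma\in\mathcal G$ and all bad $\psi$.

PART B: *A solution through a free product.* Let $N_m$ be as in Lemma 4.2. By (1) of Section 2 and compactness, $G$ has an open normal subgroup $N\le N_m\cap\mathrm{Ker}(\varphi)$ such that, for each $D\in\mathcal H$, there is a solution on $DN$ which is trivial on $N$ and whose image belongs to $\mathcal B$.

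Use these solutions on the factors $C_j$ of $P_N$ (Construction 2.4), and any lifting on the free factor. This defines $\beta\colon P_N\to B$ with $\beta(\mathcal P_N)\subseteq\mathcal B$ and $\alpha\circ\beta=\bar\varphi\circ\rho_N$, where $\bar\varphi\colon G/N\to A$ is induced by $\varphi$.

The problem $(G\to G/N,\ \rho_N)$ is solvable on each member of $\mathcal H$. By Lemma 4.1(a), applied to $\Gamma$ and $\mathrm{Core}(\Gamma)$, it is solvable on each $\Gamma\in\mathcal G$. By Lemma 4.1(b), it has a solution $s\colon G\to P_N$. Then $\gamma=\beta\circ s$ solves $(\varphi,\alpha)$.

PART C: *$\gamma(\mathcal H)\subseteq\mathcal B$.* By the definition of $\mathcal H$, it suffices to show that $\psi=\gamma|_\Gamma$ is bad for no $\Gamma\in\mathcal G$. Assume it is bad. We have $\mathrm{Ker}(s|_\Gamma)\le N\cap\Gamma\le\Gamma(m)$. So, by (1), $\mathcal E_\psi$ descends to $s(\Gamma)$, and so do its solutions $\gamma_{\psi,C}$.

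Let $D\in\mathcal P_N$ with $D\le s(\Gamma)$. The preimage of $D$ in $\Gamma$ lies in $\psi^{-1}(\beta(D))$, and $\beta(D)\in\mathcal B$. So the descended problem is solvable on $D$. By Lemma 2.1, applied to $s(\Gamma)\le P_N$, it is solvable on $s(\Gamma)$. Hence $\mathcal E_\psi$ is solvable, a contradiction. Thus $G$ is strongly $\mathcal H$-projective.

PART D: *The splitting property.* Since $\mathcal G$ is compact, the subgroups of the conjugates of its members form a family. That family contains $\mathcal H$. So the groups $N_m$ satisfy (1b) of Section 3, and Proposition 3.4 applies to $\mathcal H$. A section over an open subgroup gives sections over its conjugates. Therefore the splitting property passes from $\mathcal H$ to $\mathcal G$. ∎

## 5. Realization over Pseudo Closed Fields

A **$G$-field** is a field $M$ on which $G$ acts with open stabilizers. Then $M/M^G$ is a Galois extension. If $M$ is algebraically closed and the action is faithful, then $G=\mathrm{Gal}(M^G)$. Extending the action of a subgroup $U$ from $M$ to its algebraic closure $\tilde M$ is the same as solving on $U$ the embedding problem

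$$\mathcal E(M)=\big(G\to\mathrm{Gal}(M/M^G),\ \mathrm{Gal}(M^G)\to\mathrm{Gal}(M/M^G)\big).$$

For a finite $G$-set $\Lambda$, let $M(\Lambda)$ be the $G$-field of rational functions over $M$ in variables $t_\lambda$, $\lambda\in\Lambda$, permuted by $G$.

LEMMA 5.1: *Let $\Omega$ be an algebraically closed $U$-field and $E=\Omega^U$. The action of $U$ on $M$ extends to $\tilde M$ in the following cases:*

(a) *$M=\Omega(V)$, where $V$ is a smooth variety over $E$ with $V(E)\ne\emptyset$, and $U$ acts trivially on $E(V)$.*

(b) *$M=\Omega(\Lambda)$, where the kernel of the action on $\Omega$ acts trivially on $\Lambda$.*

*Proof:* In case (a), $E(V)$ has a valuation which is trivial on $E$ and has residue field $E$. So $\mathrm{Gal}(E(V))\to\mathrm{Gal}(E)$ has a section [HJP1, Prop. 7.4(a)]. Compose it with $U\to\mathrm{Gal}(E)$.

In case (b), Galois descent gives a basis of $\sum_\lambda\Omega t_\lambda$ consisting of $U$-invariant elements. So this is case (a) for an affine space. ∎

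The following tower construction goes back to [Pop, Thm. 3.4].

PROPOSITION 5.2: *Suppose $(G,\mathcal G)$ has the splitting property, and there is an algebraically closed $G$-field $\Omega_0$ on which each $\Gamma\in\mathcal G$ acts faithfully. Then $(G,\mathcal G)$ is realizable by an extension $K$ of $\Omega_0^G$.*

*Proof:* We enlarge an algebraically closed $G$-field $\Omega\supseteq\Omega_0$ in two ways.

First, let $N$ be an open normal subgroup of $G$ and $Z$ the kernel of the action on $\Omega$. Each $\Gamma\in\mathcal G$ meets $Z$ trivially, so it lies in an open subgroup $U$ with $U\cap Z\le N$. By Lemma 5.1(b) and the splitting property, the action of $G$ extends to the algebraic closure of $\Omega(G/N)$. The kernel of the new action lies in $N$. Doing this for all $N$, with unions at limit steps, we may assume $G$ acts faithfully on $\Omega_0$.

Second, let $V$ be a smooth variety over $\Omega^G$ with a point in $\Omega^\Gamma$ for each $\Gamma\in\mathcal G$. That point is fixed by an open subgroup containing $\Gamma$. By Lemma 5.1(a) and the splitting property, the action of $G$ extends to the algebraic closure of $\Omega(V)$. The generic point of $V$ is then a point over the fixed field.

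Let $\kappa$ be a regular cardinal greater than $|\mathcal G|+\aleph_0$. Iterating the second step, construct a chain $(\Omega_i)_{i<\kappa}$ such that every smooth variety over $\Omega_i^G$ with a point in each $\Omega_i^\Gamma$ has a point in $\Omega_{i+1}^G$. Let $\Omega$ be the union and $K=\Omega^G$. Then $G=\mathrm{Gal}(K)$. A smooth variety over $K$, together with one point in each $\Omega^\Gamma$, is defined at some stage $i<\kappa$. So it has a point in $K$. ∎

It remains to find $\Omega_0$. Call a $\Gamma$-field **admissible** if it embeds equivariantly into an algebraically closed $\Gamma$-field with faithful action.

LEMMA 5.3: *Let $\Gamma$ be small and $M$ a $\Gamma$-field. Suppose that for each $m$, $M$ embeds into an algebraically closed $\Gamma$-field $\Omega_m$ on which the kernel of the action lies in $\Gamma(m)$. Then $M$ is admissible.*

*Proof:* Fix a nonprincipal ultrafilter on $\mathbb N$. Let $E_j$ be the ultraproduct over $m$ of the fields $\Omega_m^{\Gamma(j)}$. Then $\Omega=\bigcup_jE_j$ is a $\Gamma$-field containing $M$.

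A root of a polynomial of degree $d$ over $\Omega_m^{\Gamma(j)}$ has a stabilizer of index at most $j'=d\cdot(\Gamma:\Gamma(j))$. So it lies in $\Omega_m^{\Gamma(j')}$, and $j'$ is independent of $m$. Hence $\Omega$ is algebraically closed.

For $m\ge j$, the group $\Gamma/\Gamma(j)$ acts faithfully on $\Omega_m^{\Gamma(j)}$. So it acts faithfully on $E_j$. Therefore $\Gamma$ acts faithfully on $\Omega$. ∎

PROPOSITION 5.4: *Let $G$ and $\mathcal G$ be as in Part (b) of the Main Theorem. Let $k$ be a prime field such that each $\Gamma\in\mathcal G$ is the absolute Galois group of an extension of $k$. Then there is an algebraically closed $G$-field $\Omega_0\supseteq k$ on which each $\Gamma\in\mathcal G$ acts faithfully.*

*Proof:* Call a $G$-field $M$ *good* if it is finitely generated over $k$ and admissible as a $\Gamma$-field for each $\Gamma\in\mathcal G$. The field $k$ is good. By Lemma 5.1(b), if $M$ is good, so is $M(G/N)$ for every open normal subgroup $N$.

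If $M$ is good, then $\mathrm{Gal}(M/M^G)$ is finite, $\mathrm{Gal}(M^G)$ is countably based, and $\mathcal E(M)$ is solvable on each $\Gamma\in\mathcal G$. So Lemma 4.1 gives:

(1) The action of $G$ on a good field extends to its algebraic closure.

CASE A: *$G$ is small.* By (1), $G$ acts on the algebraic closure of $k(G/G(m))$ with kernel contained in $G(m)$. Apply Lemma 5.3 to $G$ and $k$.

CASE B: *$\mathcal G$ is uniform.* Let $M$ be good and let $M'\supseteq M$ be a finite Galois extension of $M^G$. We claim that the action of $G$ extends to $M'$ so that $M'$ is good.

Up to isomorphism there are finitely many pairs $(\Gamma,\psi)$ with $\Gamma\in\mathcal G$ and $\psi\colon\Gamma\to\mathrm{Gal}(M'/M^G)$. Each makes $M'$ a $\Gamma$-field. So Lemma 5.3 gives one $m$ with this property: if such a $\Gamma$-field embeds into an algebraically closed $\Gamma$-field on which the kernel of the action lies in $\Gamma(m)$, then it is admissible.

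Take $N_m$ from Lemma 4.2. By (1), $G$ acts on the algebraic closure of $M(G/N_m)$. Each $\Gamma\in\mathcal G$ acts there with kernel contained in $N_m\cap\Gamma\le\Gamma(m)$. The subfield $M'$ is $G$-stable, so it is good. This proves the claim.

Good fields are countable. So, using the claim and the operation $M\mapsto M(G/N_m)$, we can construct an ascending sequence of good fields with two properties. Every separable polynomial over a member splits in a later member. For each $m$, the kernel of the action on some member lies in $N_m$. The union is separably closed, and each $\Gamma\in\mathcal G$ acts faithfully on it. Let $\Omega_0$ be its algebraic closure. ∎

THEOREM 5.5: *Part (b) of the Main Theorem holds. The field $K$ may be chosen of characteristic $0$, or of any characteristic in which all members of $\mathcal G$ are absolute Galois groups.*

*Proof:* Every absolute Galois group occurs in characteristic $0$ [HJP1, Prop. 7.5]. Adding the trivial group to $\mathcal G$ changes neither the hypothesis nor the conclusion, so assume $\mathcal G\ne\emptyset$. By Lemma 4.1(a) or Proposition 4.3, $(G,\mathcal G)$ has the splitting property. Now apply Propositions 5.4 and 5.2. ∎

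COROLLARY 5.6: *Let $\mathbf G=(G,X,G_x)_{x\in X}$ be a proper group structure. Suppose $\{G_x\mid x\in X\}$ is uniform or $G$ is small. Then the following are equivalent:*

(a) *$\mathbf G$ is projective and each $G_x$ is an absolute Galois group.*

(b) *$\mathbf G\cong\mathrm{Gal}(\mathbf K)$ for a proper Henselian field-valuation structure $\mathbf K$ which satisfies the block approximation condition.*

*Proof:* By [HJP1, Thm. 12.5], (b) implies (a). Assume (a). By Remark 3.1 and Theorem 5.5, $G$ is an absolute Galois group. So the identity map of $\mathbf G$ is a Galois approximation. A proper projective group structure with a Galois approximation satisfies (b) [HJP1, Thm. 15.4]. ∎

## 6. Counterexamples

We now disprove the Target without smallness assumptions. We use three known results.

(1a) [HJP1, Lemma 6.2] Let $M/F$ be a finite Galois extension and $B'\to\mathrm{Gal}(M/F)$ an epimorphism of finite groups. There are a finitely generated regular extension $E/F$ of transcendence degree $|B'|$ and a Galois extension $\hat E\supseteq M$ of $E$ with group $B'$, such that restriction to $M$ is the given map. If a subgroup of $B'$ maps isomorphically onto $\mathrm{Gal}(M/L)$, then its fixed field is purely transcendental over $L$.

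(1b) [Ser] A smooth projective unirational variety over $\tilde{\mathbb Q}$ is simply connected. So, by resolution of singularities and purity, each proper finite extension of a unirational function field over $\tilde{\mathbb Q}$ is ramified at some prime divisor.

(1c) ([Koe2]; see [EnP, Section 5.4]) Suppose $\mathrm{Gal}(E)$ is a pro-$2$ group which is neither procyclic nor $\mathbb Z_2\rtimes\mathbb Z/2\mathbb Z$, and which has a nontrivial abelian normal subgroup. Then $E$ has a Henselian valuation whose residue characteristic is not $2$ and whose value group is not $2$-divisible.

THEOREM 6.1: *Part (c) of the Main Theorem holds.*

*Proof:* The proof has four parts.

PART A: *The groups.* Let $F_0=\tilde{\mathbb Q}(t)$. We construct finitely generated regular extensions $F_{n+1}/F_n$ and put $L_n=F_n(\sqrt t)$.

Let $(\varphi,\ \alpha\colon B\to A)$ be a finite embedding problem for $\mathrm{Gal}(F_n)$ with a solution on $\mathrm{Gal}(L_n)$. Choose a finite Galois extension $M\supseteq L_n$ of $F_n$ such that $\varphi$ and this solution are trivial on $\mathrm{Gal}(M)$. Then the projection of $B'=B\times_A\mathrm{Gal}(M/F_n)$ onto $\mathrm{Gal}(M/F_n)$ has a section over $\mathrm{Gal}(M/L_n)$. Let $F_{n+1}$ be the field $E$ of (1a). The problem becomes solvable for $\mathrm{Gal}(F_{n+1})$, and

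(2) $L_{n+1}$ is contained in a purely transcendental extension of $L_n$ of finite transcendence degree.

Each $F_n$ is countable. So we can arrange that every such problem over every $F_n$ is treated at some later step. Put

$$G=\mathrm{Gal}\big(\textstyle\bigcup_nF_n\big)=\varprojlim\mathrm{Gal}(F_n),\qquad\Gamma=\mathrm{Gal}\big(\textstyle\bigcup_nL_n\big)=\varprojlim\mathrm{Gal}(L_n).$$

Then $G$ is countably based and $(G:\Gamma)=2$. A finite embedding problem for $G$, together with a solution on $\Gamma$, comes from some $F_n$. So $G$ is $\{\Gamma\}$-projective.

PART B: *For each nontrivial $\chi\colon\Gamma\to\{\pm1\}$, the group $\Gamma$ has a subgroup $Z\times\Phi$ such that $Z\cong\mathbb Z_2$, $\chi(Z)\ne1$, and $\Phi$ is a nonabelian free pro-$2$ group.*

The character $\chi$ comes from $\mathrm{Gal}(L_n)$ for some $n\ge1$. By (2) and induction, $L_n$ is unirational over $\tilde{\mathbb Q}$. By (1b), $\chi$ is ramified at a prime divisor of $L_n$. The decomposition group of that divisor is $\hat{\mathbb Z}\times\mathrm{Gal}(R)$, where $\hat{\mathbb Z}$ is the inertia group and $R$ is the residue field. Let $Z$ be the $2$-part of $\hat{\mathbb Z}$.

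Since $L_n$ has transcendence degree at least $2$, $R$ is a finite extension of some field $R_0(s)$ with $s$ transcendental over $R_0$. The field $R\tilde R_0$ has a projective absolute Galois group, by Tsen's theorem. It has infinitely many square classes, and these stay distinct in extensions of odd degree. So a $2$-Sylow subgroup $\Phi$ of $\mathrm{Gal}(R\tilde R_0)$ is free of infinite rank.

By (2) and [HJP1, Prop. 7.7(b)], each map $\mathrm{Gal}(L_{j+1})\to\mathrm{Gal}(L_j)$ has a section. Hence so has $\Gamma\to\mathrm{Gal}(L_n)$. This section carries $Z\times\Phi$ to the desired subgroup.

PART C: *Let $K$ be any field with $\mathrm{Gal}(K)=G$, and let $L$ be the fixed field of $\Gamma$. Then $\mathrm{char}(K)\ne2$. If $b\in L^\times$ and $w(b)\in2w(L^\times)$ for every valuation $w$ of $L$, then $b$ is a square in $L$.*

Let $Z\times\Phi$ be as in Part B and let $E$ be its fixed field. By (1c), $E$ has a Henselian valuation $w$ with residue characteristic different from $2$ and with value group not $2$-divisible. In particular, $\mathrm{char}(K)\ne2$.

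The inertia group $T$ of $w$ is a nontrivial abelian normal subgroup of $Z\times\Phi$. As $\Phi$ has no such subgroup, $T\le Z$. The quotient $(Z/T)\times\Phi$ is the absolute Galois group of the residue field, and $Z/T$ is finite. By Artin–Schreier theory, a nontrivial finite subgroup of an absolute Galois group is its own centralizer. So $T=Z$.

Now assume $b$ is not a square, and choose $Z\times\Phi$ for the character $\chi$ of $L(\sqrt b)/L$. In $E$, the element $b$ is a unit times a square. So $T$ fixes $\sqrt b$. This contradicts $\chi(Z)\ne1$.

PART D: *$K$ is not P$\{L\}$C.* Write $L=K(\sqrt a)$ and $q(X)=X(X^4-X+1)$. Let $C$ be the curve $y^2=q(x)$, $y\ne0$. Define $V\subseteq\mathrm{Res}_{L/K}C\times\mathbb A^1$ by $N_{L/K}(x)=au^2$. Over $L$ it is given by

$$y_1^2=q(x_1),\qquad y_2^2=q(x_2),\qquad au^2=x_1x_2,\qquad y_1y_2\ne0.$$

Thus $V_L$ is étale over $\mathbb A^2_L$, so $V$ is smooth. The polynomial $X^4-X+1$ is prime to $X$ and is not a square in $\tilde K[X]$. Hence $q(x_1)$, $q(x_2)$, $x_1x_2$ are independent modulo squares in $\tilde K(x_1,x_2)$, and $V$ is a variety. It has the $L$-point $x_i=y_i=1$, $u=1/\sqrt a$.

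Assume $V(K)\ne\emptyset$. Then there are $x,y\in L^\times$ with $y^2=q(x)$ and $N_{L/K}(x)\in a(K^\times)^2$. So $x$ is not a square in $L$. Let $w$ be a valuation of $L$. If $w(x)>0$, then $w(x)=2w(y)$. If $w(x)<0$, then $5w(x)=2w(y)$. In every case $w(x)\in2w(L^\times)$. This contradicts Part C. Hence $V(K)=\emptyset$. ∎

*Remark 6.2: Finite versus arbitrary embedding problems.* By Proposition 5.2, the pair $(G,\{\Gamma\})$ of Theorem 6.1 does not have the splitting property. So, even for one local group, the local-global principle for finite embedding problems does not imply the one for arbitrary embedding problems. That implication is asserted in the non-strong case of Proposition 1.4 of the arXiv version of [Koe1]. The argument there treats the set of sections of an epimorphism with finite kernel as compact. This is justified for small $G$, as in Lemma 4.1(a), but not in general. ∎

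Our last example shows that the definition of "uniform" cannot be relaxed to require only that $\mathcal G$ be strictly closed and consist of small groups of finitely many isomorphism types. It is a variant, with a proper group structure, of known examples of free products which are not absolute Galois groups [Mel, Bar1].

*Example 6.3: A proper projective structure without a Galois approximation.* Let $p$ be an odd prime. For $n\ge1$ let

$$\Gamma_n=\langle\tau_n\rangle\rtimes\langle\sigma_n\rangle\cong\mathbb Z_p\rtimes\mathbb Z_p,\qquad\sigma_n\tau_n\sigma_n^{-1}=\tau_n^{1+p},$$

and let $\Gamma_\infty=\langle\sigma_\infty\rangle\cong\mathbb Z_p$. These are absolute Galois groups. Indeed, for a prime $\ell\equiv1+p \pmod{p^2}$, they are $p$-Sylow subgroups of $\mathrm{Gal}(\mathbb Q_\ell)$ and $\mathrm{Gal}(\mathbb F_\ell)$, respectively.

Let $G_n$ be the free profinite product of $\Gamma_1,\dots,\Gamma_n,\Gamma_\infty$. Let $X_n$ be the disjoint union of the coset spaces of these factors. With the stabilizers as local groups, $(G_n,X_n)$ is a projective group structure [HJP1, Example 4.7(c)]. Define $G_n\to G_{n-1}$ by

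$$\tau_n\mapsto1,\qquad\sigma_n\mapsto\sigma_\infty^{(-1)^n},$$

and by the identity on the other factors. It induces a surjection $X_n\to X_{n-1}$ which sends $\Gamma_n\backslash G_n$ to $\Gamma_\infty\backslash G_{n-1}$.

Let $\mathbf G=(G,X,G_x)_{x\in X}$ be the inverse limit, with $G_x$ the stabilizer of $x$. A morphism of $\mathbf G$ to a finite group structure factors through some $(G_n,X_n)$. So $\mathbf G$ is projective. The $G_x$ are the conjugates of the $\Gamma_n$ and of $\Gamma_\infty$. They form a strictly closed set of nontrivial groups, because $\Gamma_n\to\Gamma_\infty$ strictly. By [HJP1, Prop. 4.6(c)], $\mathbf G$ is proper.

Assume $G=\mathrm{Gal}(K)$. Since $\Gamma_1$ is not a free pro-$p$ group, $\mathrm{char}(K)\ne p$. Let $\theta\colon G\to\mathbb Z_p^\times$ be the cyclotomic character. The defining relation gives $\theta(\tau_n)^p=1$, so $\theta(\tau_n)=1$. By Kummer theory there is a cocycle $f\colon\Gamma_n\to\mathbb Z_p(1)$ such that $f(\tau_n)$ generates $\mathbb Z_p(1)$. Evaluating $f$ at $\sigma_n\tau_n=\tau_n^{1+p}\sigma_n$ gives $\theta(\sigma_n)=1+p$.

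But $\sigma_{2n}\to\sigma_\infty$ and $\sigma_{2n+1}\to\sigma_\infty^{-1}$. So $(1+p)^2=1$, which is false. Thus $G$ is not an absolute Galois group. By Remark 3.1 and Proposition 5.2, $\mathbf G$ has no Galois approximation. ∎
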